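\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Ah}{\hat A}
\DeclareMathOperator{\stsys}{stsys}

\begin{document}
\title[Stable $2$-systoles and scalar curvature]{Stable $2$-systoles and positive scalar curvature on manifolds with fundamental group}
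\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge5$, be a closed oriented manifold of positive scalar curvature with free abelian fundamental group. We prove that the stable $2$-systole is bounded among metrics with $R_g\ge1$ if and only if either $M$ is spin$^c$ and has a non-zero twisted $\Ah$-genus, or a degree two class has non-zero product with $n-2$ degree one classes. For arbitrary fundamental groups, under a non-spin$^c$ condition on $\pi_2$, we show that the least comass of a degree two class depends only on the bordism class of its Poincar\'e dual. It is zero if the dual has positive scalar curvature, and it is $1/(8\pi)$ if the manifold admits a map to an enlargeable manifold which has non-zero degree on the dual.
\end{abstract}
\maketitle

\section{Introduction}
A metric with uniformly positive scalar curvature is expected to be small in at least two directions, and systolic inequalities are one way of making this precise. Bray-Brendle-Neves \cite{BBN} bounded the least area of an essential sphere in a closed three manifold. Zhu \cite{Zhu} extended their bound to manifolds dominating $\Sp^2\times\T^{n-2}$ for $n\le7$. Richard-Zhu \cite{RZ} asked about other manifolds, such as $\Sp^2\times\Sp^2$ and $\CP^m$. Recent progress on these questions concerns the stable $2$-systole $\stsys_2(M,g)$, the least stable norm of a non-torsion class in $H_2(M;\Z)$. We say that a closed manifold $M$ has \emph{bounded stable $2$-systole} if
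$$
\sup\{\stsys_2(M,g):R_g\ge1\}<\infty,
$$
where $R_g$ is the scalar curvature. The stable norm is dual to the comass norm $\|\cdot\|_g$ on $H^2(M;\R)$, so the problem is to bound the comass of integral classes from below.

Two methods are available. The first uses the Dirac operator and goes back to Gromov's K-area inequality \cite{Gromov}. After work of Orikasa \cite{Orikasa}, Stryker \cite{Stryker} proved that a closed spin manifold has bounded stable $2$-systole if it is $2$-essential, that is, if a product of degree two classes is non-zero in top degree. Cecchini-Hirsch-Zeidler \cite{CHZ} found the sharp bound for $\CP^m$. Further estimates for spin and spin$^c$ manifolds are due to Kumar \cite{Kumar} and Tsiamis \cite{Tsiamis}. We need the following inequality.

\begin{theorem}(\cite[Theorem C and Section 3.2]{CHZ})\label{thm:CHZ}
\textit{Let $(M^n,g)$ be closed, connected and oriented, and let $c\in H^2(M;\Z)$ reduce to $w_2(M)$. Put $\alpha=1$ if $n$ is even, and let $\alpha\in H^1(M;\Z)$ if $n$ is odd. If $\langle\alpha\, e^{c/2}\Ah(M),[M]\rangle\ne0$, then $\min R_g\le4\pi\lfloor n/2\rfloor\,\|c\|_g$.}
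\end{theorem}

The second method is descent along minimal hypersurfaces. Bi-Zhu \cite{BZ} made it work in every dimension by blowing up the singular sets conformally. The unweighted case of their $2$-systole estimate reads as follows, with $I=[-1,1]$.

\begin{theorem}(\cite[Theorem C]{BZ})\label{thm:BZ}
\textit{There is a constant $C_n$ with the following property. Let $(V^n,g)$ be compact and oriented with $R_g\ge1$, and let
$$
(\rho,\tau_1,\dots,\tau_{n-2}):(V,\partial V)\longrightarrow(\Sp^2\times I^{n-2},\Sp^2\times\partial I^{n-2})
$$
be a smooth map of non-zero degree. Let $d_i$ be the distance from $\tau_i^{-1}(-1)$ to $\tau_i^{-1}(1)$. If $\sigma=1-C_n\sum_id_i^{-2}>0$, then the infimum of the masses of the integral $2$-cycles on which $\rho$ has non-zero degree is at most $8\pi/\sigma$.}
\end{theorem}

These works give sufficient conditions, and they leave open which manifolds have bounded stable $2$-systole. In particular, one may ask whether the spin$^c$ hypothesis is only a feature of the method, as the spin hypothesis turned out to be for enlargeable manifolds \cite{BZ} and for the Lipschitz form of Llarull's theorem \cite{WWXZ}. For free abelian fundamental groups and $n\geq5$ we give a complete answer: the two methods account for all cases.

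\begin{theorem}\label{main}
\textit{Let $M^n$, $n\ge5$, be a closed, connected, oriented manifold with $\pi_1(M)\cong\Z^k$, $k\ge0$, and $b_2(M)>0$, which admits a metric of positive scalar curvature. Then $M$ has bounded stable $2$-systole if and only if at least one of the following holds.
\begin{itemize}
\item[(D)] $M$ is spin$^c$, and $\langle u\,\Ah(M),[M]\rangle\ne0$ for some $u$ in the subring of $H^*(M;\Q)$ generated by $H^1$ and $H^2$.
\item[(H)] There are $\alpha_1,\dots,\alpha_{n-2}\in H^1(M;\Z)$ and $x\in H^2(M;\Z)$ such that $\langle\alpha_1\cdots\alpha_{n-2}\,x,[M]\rangle\ne0$.
\end{itemize}}
\end{theorem}

The sufficiency of (D) follows from Theorem \ref{thm:CHZ} by the lattice argument of \cite{Stryker}, and we claim no novelty for it.

The two conditions behave quite differently under connected sums. For every $n\ge5$ there is a closed simply connected manifold $W^n$ which is not spin$^c$ and has the $\Z[\frac12]$-homology of $\Sp^n$ (see Subsection \ref{subsec:cor}). Adding $W^n$ changes neither the fundamental group nor the rational cohomology ring.

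\begin{corollary}\label{cor}
\textit{Let $m\ge1$, $k\ge0$ and $n=2m+k\ge5$. Then $\CP^m\times\T^k$ has bounded stable $2$-systole, whereas $(\CP^m\times\T^k)\,\#\,W^n$ has bounded stable $2$-systole if and only if $m=1$.}
\end{corollary}

Thus Stryker's theorem does not extend to all $2$-essential manifolds. The next result explains the special role of $m=1$, and it holds for every fundamental group. For $x\in H^2(M;\Z)$ put
$$
\cc(M,x)=\inf\{\|x\|_g:R_g\ge1\}.
$$
As in \cite{BZ}, a closed oriented manifold $Z$ is called enlargeable if for every $\eta>0$ some covering of $Z$ has a smooth $\eta$-Lipschitz map to $\Sp^{\dim Z}$ which is constant outside a compact set and has non-zero degree. No spin condition is imposed.

\begin{theorem}\label{thm:general}
\textit{Let $M^n$, $n\ge5$, be a closed, connected, oriented manifold which admits a metric of positive scalar curvature. Let $x\in H^2(M;\Z)$, and let $Y^{n-2}\subset M$ be a closed oriented submanifold dual to $x$.
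\begin{itemize}
\item[(1)] If there is a map from $M$ to a closed enlargeable manifold $Z^{n-2}$ whose restriction to $Y$ has non-zero degree, then $\cc(M,x)\ge\frac1{8\pi}$.
\item[(2)] If $(w_2,x):\pi_2(M)\to\Z_2\oplus\Z$ is surjective, then $\cc(M,x)$ depends only on the class $[Y]\in\Omega^{SO}_{n-2}(B\pi_1(M))$. It is at most $\frac1{8\pi}$, and it is zero if $[Y]$ contains a manifold of positive scalar curvature.
\end{itemize}}
\end{theorem}

When both hypotheses hold, $\cc(M,x)=\frac1{8\pi}$. In particular the constant in (1) is optimal. Part (1) goes beyond Theorem \ref{thm:BZ} because $x$ need not be pulled back from $\Sp^2$, so its higher powers are arbitrary. The hypothesis in (2) cannot be omitted, as $\CP^m$ shows.

\begin{remark}
For general fundamental groups our answer is not complete. We do not know whether $\cc(M,x)$ can lie strictly between $0$ and $\frac1{8\pi}$ in the situation of (2). Nor do we know whether its vanishing forces $[Y]$ to contain a manifold of positive scalar curvature.
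\end{remark}

Here is an outline of the proofs. We follow the bordism strategy of Gromov-Lawson \cite{GL} and Stolz \cite{Stolz92,Stolz94}. Surgery in codimension at least three preserves a strict lower bound for the scalar curvature together with a strict upper bound for the comass, so $\cc$ becomes a function on a bordism group. We then construct four manifolds with $R>1$ carrying an integral class of square one and arbitrarily small comass. They are connected sums of weighted projective planes at their singular points, and the gluing pattern comes from a covering of $\R^2$ by thin strips around lattice lines. With these manifolds we can change all higher powers of $x$ at no cost. What remains of $(M,x)$ is the product $Y\times\Sp^2$. This reduction produces metrics, and it also proves inequalities, since it places us in the setting of Theorem \ref{thm:BZ}. For spin$^c$ manifolds we use $\HP^2$-bundles instead, and we remove the $2$-torsion coming from $\T^k$ by passing to odd coverings.

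Section \ref{sec:comass} contains the preliminaries on comass and the bordism invariant. The four manifolds are built in Section \ref{sec:four}. Sections \ref{sec:oriented} and \ref{sec:spinc} treat oriented and twisted spin bordism, and the main theorems are proved in Section \ref{sec:main}. The surgery estimates are placed in Appendix \ref{app}.

\section{Comass and bordism}\label{sec:comass}
\subsection{Comass and the stable systole}
For a $2$-form $\omega$ let $|\omega|_g$ be the maximum of $\omega(e,e')$ over orthonormal pairs $e,e'$ at a given point. The comass $\|x\|_g$ of $x\in H^2(M;\R)$ is the infimum of $\sup|\omega|_g$ over the closed forms representing $x$.

\begin{lemma}\label{lem:lattice}
\textit{Let $(M,g)$ be closed, with $H^2(M;\Z)$ free of rank $r\ge1$. Every basis $x_1,\dots,x_r$ of this group satisfies
$$
\stsys_2(M,g)\cdot\max_i\|x_i\|_g\ge1,
$$
and for some basis the left hand side is at most a constant $C(r)$.}
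\end{lemma}
\begin{proof}
The comass is dual to the stable norm \cite{Federer}. A non-torsion class in $H_2(M;\Z)$ pairs with some $x_i$ to a non-zero integer, which gives the first claim. The second is Mahler's transference theorem, together with the existence of a basis comparable to the successive minima \cite[Chapters V and VIII]{Cassels}.
\end{proof}

\begin{lemma}\label{lem:enlargeable}
\textit{Let $(V^n,g)$ be closed and oriented with $R_g\ge1$, let $Z^{n-2}$ be closed and enlargeable, and let $(\rho,f):V\to\Sp^2\times Z$ be a smooth map of non-zero degree. Then the pullback $x$ of the generator of $H^2(\Sp^2;\Z)$ satisfies $\|x\|_g\ge\frac1{8\pi}$.}
\end{lemma}
\begin{proof}
Given $\eta>0$, pull back a suitable covering of $Z$. We obtain a covering $\widehat V$ of $V$ and an $\eta$-Lipschitz map $h:\widehat V\to\Sp^{n-2}$, equal to the north pole outside a compact set, such that $(\rho,h)$ has non-zero degree. Let $t$ be the stereographic coordinates from the north pole. Choose a regular value $r\in(1,2)$ of $|t\circ h|$, and put $V'=\{|t\circ h|\le r\}$. Fix a smooth monotone function $\lambda:\R\to I$ with $\lambda(s)=\pm1$ exactly for $\pm s\ge n^{-1/2}$.

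The functions $\tau_i=\lambda(t_i\circ h)$ satisfy the hypotheses of Theorem \ref{thm:BZ} on $V'$, with $d_i\ge c(n)/\eta$. An integral cycle on which $x$ does not vanish has mass at least $1/\|x\|_g$. Hence $1/\|x\|_g\le8\pi/(1-C\eta^2)$, and we let $\eta\to0$.
\end{proof}

\subsection{A function on bordism groups}
Let $X$ be a connected CW complex. We use two kinds of stable tangential structures $B\to BO$. For $B=BSO\times X$, a $B$-manifold is an oriented manifold $V$ with a map $\varphi:V\to X$. For $B=BSpin\times X$ we fix a complex line bundle $L$ over $X$, and a $B$-manifold is a manifold $V$ with a map $\varphi:V\to X$ and a spin structure on $TV\oplus\varphi^*L$. The bordism group is denoted by $\Omega_n(B)$.

\begin{definition}
Fix finitely many classes $y_i\in H^2(X;\R)$. For a closed $B$-manifold $(V,\varphi)$ put
$$
\cc(V)=\inf\Bigl\{\max_i\|\varphi^*y_i\|_g:R_g>1\Bigr\}\in[0,\infty].
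$$
For $z\in\Omega_n(B)$ let $\cc(z)$ be the infimum of $\cc(V)$ over the representatives of $z$. We call $z$ \emph{negligible} if $\cc(z)=0$.
\end{definition}

By scaling, the condition $R_g\ge1$ would give the same infimum. Disjoint union shows that
\begin{equation}\label{eq:ultra}
\cc(z\pm z')\le\max\{\cc(z),\cc(z')\}.
\end{equation}
Hence the negligible classes form a subgroup, and adding a negligible class does not change $\cc$.

\begin{proposition}\label{prop:bordism}
\textit{Let $M^n$, $n\ge5$, be a closed $B$-manifold whose structure map $M\to B$ is $2$-connected. Then $\cc(M)=\cc([M])$.}
\end{proposition}
\begin{proof}
Let $V$ represent $[M]$. Since $M\to B$ is $2$-connected and $n\geq5$, there is a $B$-bordism from $V$ to $M$ built on $V\times[0,1]$ from handles of index at most $n-2$. This is the usual handle argument, see the proof of \cite[Theorem 1.5]{EF}. The classes $y_i$ extend over this bordism. A handle of index zero adds a round sphere, and every other handle is the trace of a surgery of codimension at least three. Lemma \ref{lem:surgery} therefore gives $\cc(M)\le\cc(V)$.
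\end{proof}

\begin{lemma}\label{lem:bundles}
\textit{Let $V$ be a closed $B$-manifold which is the total space of a fiber bundle, and suppose that its map to $X$ factors through the base. If the structure group acts isometrically for some metric of positive scalar curvature on the fiber, then $\cc(V)=0$.}
\end{lemma}
\begin{proof}
Scale the fiber so that $R>2$, choose a connection, and multiply a metric on the base by $t^2$. By O'Neill's formulas \cite{ONeill}, the connection metric has $R>1$ for large $t$. Forms pulled back from the base have comass $O(t^{-2})$.
\end{proof}

\section{Four manifolds with a small integral class}\label{sec:four}
The goal of this section is the following construction.

\begin{proposition}\label{prop:four}
\textit{For every $\varepsilon>0$ there are a closed oriented Riemannian four manifold $(N,g)$, possibly disconnected, and a class $x\in H^2(N;\Z)$ such that
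$$
R_g>1,\qquad\|x\|_g<\varepsilon,\qquad\langle x^2,[N]\rangle=1.
$$}
\end{proposition}

By the K-area inequality \cite{Gromov}, $N$ is not spin when $\varepsilon$ is small.

\subsection{A covering of the plane by strips}
We first prove a form of Dirichlet's approximation theorem for primitive vectors of prescribed size.

\begin{lemma}\label{lem:dirichlet}
\textit{Let $\delta>0$. For all sufficiently large $Q$ and all $\xi\in\R^2$, there is a primitive vector $v\in\Z^2$ with $Q\le|v|\le3Q$ and $\operatorname{dist}(\langle v,\xi\rangle,\Z)<\delta$.}
\end{lemma}
\begin{proof}
Suppose that the claim fails for $Q_j\to\infty$ and points $\xi_j$. By periodicity we may assume that $\xi_j\to\xi$.

\emph{Step 1: the limit is rational.} Fix $P\in\Z^2$ and write $\xi_j-P=|\xi_j-P|\,\nu_j$ with $|\nu_j|=1$. By Minkowski's theorem there is a primitive vector $u_j$ with
$$
|\langle u_j,\nu_j\rangle|\le2/Q_j,\qquad|\langle u_j,\nu_j^\perp\rangle|\le Q_j/2.
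$$
In particular $|u_j|\le Q_j$. The integer vectors $v$ with $\det(u_j,v)=1$ are primitive, and they lie at intervals of length $|u_j|$ on the line $\{tu_j+u_j^\perp/|u_j|^2:t\in\R\}$. One of them satisfies $Q_j\le|v|\le2Q_j$. For this vector $|t|\le2Q_j/|u_j|$, so
$$
\delta\le|\langle v,\xi_j-P\rangle|\le5|\xi_j-P|/|u_j|.
$$
Thus $u_j$ is bounded, and along a subsequence it equals a fixed vector $u$. Then $\xi_j$ is at distance $O(1/Q_j)$ from the line $\{\langle u,\cdot-P\rangle=0\}$.

Repeat the argument with a lattice point $P'$ outside this line. We obtain two distinct rational lines, both containing $\xi$. Hence $\xi\in\Q^2$, and along a further subsequence $Q_j(\xi_j-\xi)$ converges to some $\xi'\in\R^2$.

\emph{Step 2: lines through the limit.} Choose an integer $k\geq1$ with $k\xi\in\Z^2$, and complete $u$ to a basis $(e,u)$ of $\Z^2$. Note that $\langle u,\xi\rangle\in\Z$. The vectors $w=pe+qu$, where $p$ is a prime not dividing $kq$, span a dense set of lines. Fix one of them with $|\langle w,\xi'\rangle|<\delta|w|/2$. Choose integers $p',q'$ with $kp'q-q'p=1$, and put
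$$
v_m=kp'e+q'u+mkw.
$$
Then $\det(v_m,w)=\pm1$, so $v_m$ is primitive, and $\langle v_m,\xi\rangle\in\Z$. For large $j$ there is $m_j>0$ with $Q_j\le|v_{m_j}|\le2Q_j$. Since $v_{m_j}/|v_{m_j}|\to w/|w|$, we obtain
$$
\limsup_j|\langle v_{m_j},\xi_j-\xi\rangle|\le2|\langle w,\xi'\rangle|/|w|<\delta.
$$
This contradicts the choice of $\xi_j$.
\end{proof}

Fix $\delta\in(0,\frac12)$ and an integer $Q\ge2$ for which Lemma \ref{lem:dirichlet} holds. An \emph{admissible line} is a line $\ell=\{\langle v,\cdot\rangle=d\}$ with $d\in\Z$, $v\in\Z^2$ primitive and $Q\le|v|\le3Q$. It determines $(v,d)$ up to a common sign. The strips
$$
U_\ell=\{\xi:|\langle v,\xi\rangle-d|<\delta\}
$$
form a locally finite covering of $\R^2$ by convex open sets. By the nerve theorem, the nerve $\mathcal K$ of this covering is contractible. Distinct parallel lines have disjoint strips, so the edges of $\mathcal K$ are exactly the pairs of non-parallel admissible lines.

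Let $\ell_1^0,\ell_2^0,\ell_3^0$ be the admissible lines with
$$
v_1^0=(Q,1),\quad v_2^0=(Q+1,1),\quad v_3^0=v_1^0+v_2^0,\qquad(d_1^0,d_2^0,d_3^0)=(0,0,1).
$$
Any two of these normals form a basis of $\Z^2$, and the lines bound a triangle of area $\frac12$. Since $H_1(\mathcal K;\Z)=0$, there are oriented $2$-simplices $\tau_1,\dots,\tau_s$ of $\mathcal K$, possibly with repetitions, such that
\begin{equation}\label{eq:chain}
\partial(\tau_1+\dots+\tau_s)=[\ell_1^0,\ell_2^0]+[\ell_2^0,\ell_3^0]+[\ell_3^0,\ell_1^0].
\end{equation}

For an ordered triple $\tau=(\ell_1,\ell_2,\ell_3)$ of pairwise non-parallel lines let $\operatorname{area}(\tau)$ be the signed area of the triangle whose boundary runs along $\ell_1,\ell_2,\ell_3$ in this order. Choose a point $o_\ell$ on every line. Let $A(\ell,\ell')$ be the integral of $\xi_1\,d\xi_2$ along the broken segment from $o_\ell$ through $\ell\cap\ell'$ to $o_{\ell'}$. Then $A$ is antisymmetric and $\operatorname{area}(\tau)=A(\partial\tau)$. Hence \eqref{eq:chain} implies
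\begin{equation}\label{eq:area}
\sum_{l=1}^s\operatorname{area}(\tau_l)=\pm\tfrac12.
\end{equation}

\subsection{The orbifold of a simplex}
In this subsection $T^j=\R^j/(2\pi\Z)^j$. For an edge $\{\ell,\ell'\}$ of $\mathcal K$ put
$$
\Gamma_{\ell\ell'}=\{(\theta,\theta')\in T^2:\theta v+\theta'v'=0\text{ in }T^2\}.
$$
This group has order $|\det(v,v')|$. It acts on $\CC^2$ by rotating the two coordinates, freely outside the origin because $v$ and $v'$ are primitive. It acts on $\CC$ by $e^{\sqrt{-1}(d\theta+d'\theta')}$. We call the flat orbifold line bundle $(\CC^2\times\CC)/\Gamma_{\ell\ell'}$ over $\CC^2/\Gamma_{\ell\ell'}$ the \emph{model} of the edge. The quotient torus $T^2/\Gamma_{\ell\ell'}$, which we identify with $T^2$ by $\theta v+\theta'v'$, acts on its base. Replacing $(v,d)$ by $(-v,-d)$ amounts to conjugating a coordinate of $\CC^2$. So the model, with this action, depends only on the two lines.

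\begin{lemma}\label{lem:block}
\textit{For every oriented $2$-simplex $\tau$ of $\mathcal K$ there is a closed oriented Riemannian four orbifold $(O_\tau,g)$ with a Hermitian orbifold line bundle and a connection, whose Chern form $\omega$ satisfies
$$
R_g\ge\tfrac16,\qquad|\omega|_g\le35\delta,\qquad\int_{O_\tau}\omega^2=2\operatorname{area}(\tau).
$$
The orbifold is smooth outside three points, one for each edge of $\tau$. At each of them, the tangent cone and the fiber of the bundle form the model of that edge. The induced orientation of the model depends only on the orientation of the edge in $\partial\tau$, and it is reversed when the edge is reversed.}
\end{lemma}
\begin{proof}
\emph{Step 1: the weights.} Let $(v_i,d_i)$, $i=1,2,3$, define the vertices $\ell_i$ of $\tau$. We choose their signs and their numbering, without regard to the orientation, so that
$$
a_1v_1+a_2v_2+a_3v_3=0,\qquad0<a_1\le a_2\le a_3=1.
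$$
Then $Q\le|v_3|\le6a_2Q$. Put $\kappa=\sum a_id_i$. The three strips have a common point $\xi$, and $\kappa=\sum a_i(d_i-\langle v_i,\xi\rangle)$. Therefore
\begin{equation}\label{eq:weights}
a_2\ge\tfrac16,\qquad|\kappa|\le3\delta.
\end{equation}

\emph{Step 2: the orbifold and the bundle.} Let $T^3$ act on $\Sp^5\subset\CC^3$ by rotating the coordinates $z_i=r_ie^{\sqrt{-1}\theta_i}$. Let $K$ be the kernel of
$$
\phi=(\phi_1,\phi_2):T^3\to T^2,\qquad\phi(\theta)=\sum\theta_iv_i.
$$
Its Lie algebra is spanned by the nowhere vanishing Killing field $\zeta=\sum a_i\partial_{\theta_i}$. Put $O_\tau=\Sp^5/K$, and consider the line bundle $(\Sp^5\times\CC)/K$, where $K$ acts on $\CC$ by $e^{\sqrt{-1}\sum d_i\theta_i}$. Since the $v_i$ are primitive, $K$ acts freely wherever at most one coordinate vanishes. Each circle $\{z_i=z_j=0\}$ is a single orbit, with stabilizer $\Gamma_{\ell_i\ell_j}$ and normal space $\CC^2$. This gives the three models.

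The orbit space of $T^3/K=T^2$ is the triangle $\Delta=\{(r_1^2,r_2^2,r_3^2)\}$. Orient $\Delta$ so that its boundary passes through the sides $\{r_i=0\}$ in the cyclic order given by $\tau$. Orient $O_\tau$ by this orientation followed by $d\phi_2\wedge d\phi_1$. The last assertion of the lemma is then clear.

Put $w=|\zeta|$. The invariant form
$$
\eta=\kappa w^{-2}\zeta^\flat=\sum f_i\,d\theta_i,\qquad f_i=\kappa a_ir_i^2/w^2,
$$
satisfies $\eta(\zeta)=\kappa$. Hence $d-\sqrt{-1}\,\eta$ descends to a connection, with Chern form $\omega=d\eta/2\pi$.

\emph{Step 3: the Chern number.} Since $\sum a_i(d_i-f_i)=0$, there is a smooth map $\mu:\Delta\to\R^2$ with $\langle v_i,\mu\rangle=d_i-f_i$ for all $i$. It sends the side $\{r_i=0\}$ into $\ell_i$. Over the interior of $\Delta$ we have $d\eta=-d\mu_1\wedge d\phi_1-d\mu_2\wedge d\phi_2$. By Stokes' theorem,
$$
\int_{O_\tau}\omega^2=2\int_\Delta d\mu_1\wedge d\mu_2=2\operatorname{area}(\tau).
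$$

\emph{Step 4: the quotient metric.} Let $g_0$ be the quotient of the unit round metric. Write $\zeta(z)=Jz$, where $J$ is skew-symmetric with singular values $a_1,a_1,a_2,a_2,1,1$. Let $J_H$ be the compression of $J$ to the horizontal space $\{z,\zeta\}^\perp$. Its Hilbert-Schmidt norm satisfies
$$
|J_H|^2=|J|^2-2|J\zeta|^2/w^2\ge|J|^2-2\ge2a_2^2.
$$
On horizontal vectors $d\eta=2\kappa w^{-2}\langle J\,\cdot,\cdot\rangle$. Together with O'Neill's formula this gives
\begin{equation}\label{eq:g0}
R_{g_0}=12+\frac{3|J_H|^2}{w^2}\ge12+\frac1{6w^2},\qquad|\omega|_{g_0}\le\frac{|\kappa|}{\pi w^2}.
\end{equation}

\emph{Step 5: a conformal change.} The weight $a_1$ may be very small, and then so is $w$ near one of the three points. We compensate by stretching a neighborhood of this point. Put
$$
\varrho^2=a_1^2r_1^2+r_2^2+r_3^2,\qquad g=\varrho^{-2}g_0.
$$
Since $w^2=\sum a_i^2r_i^2$, we have $a_2\varrho\le w\le\varrho$. Thus \eqref{eq:weights} and \eqref{eq:g0} give $|\omega|_g\le108\delta/\pi\le35\delta$.

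To estimate $R_g$, note that the functions $u_b=\sum b_ir_i^2$ on $\Sp^5$ satisfy
$$
\Delta_{\Sp^5}u_b=4\sum b_i-12u_b,\qquad\langle\nabla u_b,\nabla u_c\rangle=4\Bigl(\sum b_ic_ir_i^2-u_bu_c\Bigr).
$$
All coefficients of $\varrho^2$ are at most one, and two of them equal one. Hence
$$
\Delta_{\Sp^5}\varrho^2\ge8-12\varrho^2,\qquad\langle\nabla\log w,\nabla\varrho^2\rangle\le2(1-\varrho^2),\qquad|\nabla\varrho|^2\le1-\varrho^2.
$$
The length of the free $K$-orbits is proportional to $w$, so
$$
\Delta_{g_0}\varrho^2=\Delta_{\Sp^5}\varrho^2-\langle\nabla\log w,\nabla\varrho^2\rangle\ge6-10\varrho^2.
$$
The conformal formula in dimension four now yields
\begin{align*}
R_g&=\varrho^2R_{g_0}+3\Delta_{g_0}\varrho^2-18|\nabla\varrho|^2\\
&\ge12\varrho^2+\tfrac16+18-30\varrho^2-18(1-\varrho^2)=\tfrac16.\qedhere
\end{align*}
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Proposition \ref{prop:four}]
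Take the disjoint union of $O_{\tau_1},\dots,O_{\tau_s}$ and divide the metric by $12$, so that $R\ge2$ and $|\omega|\le420\delta$. By \eqref{eq:chain}, the $3s$ oriented edges of the $\tau_l$ can be arranged in pairs of opposite edges, with three edges $[\ell_i^0,\ell_{i+1}^0]$ left over. The groups of these three edges are trivial, so the corresponding points are smooth.

Apply Lemma \ref{lem:neck} at each of the other points, with one radius $r_0$ for all of them, and pull back the bundle and its connection by the map $\Pi$ of that lemma. The punctured orbifolds now have $R>1$ and $|\omega|<421\delta$, and the integrals of $\omega^2$ are unchanged. The end belonging to an edge $\{\ell,\ell'\}$ is a round cylinder over $\Sp^3(r_0)/\Gamma_{\ell\ell'}$, and over it the bundle is the flat bundle of the model.

Two paired ends have the same model and opposite orientations. We truncate them and glue them by the identity. The result is a closed oriented manifold $N$ with $R>1$ and a line bundle whose Chern class $x$ has comass less than $421\delta$. By \eqref{eq:area}, $\langle x^2,[N]\rangle=\pm1$. It remains to take $\delta$ small and, if necessary, to reverse the orientation.
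\end{proof}

\section{Oriented bordism and reduction to codimension two}\label{sec:oriented}
In this section $B=BSO\times X$. Every oriented bordism class of positive dimension contains a manifold of positive scalar curvature \cite{GL}. By Lemma \ref{lem:bundles},
\begin{equation}\label{eq:coeff}
[P]\cdot z\ \text{ is negligible for all }z\in\Omega^{SO}_*(X)\text{ and }[P]\in\Omega^{SO}_{>0}.
\end{equation}
We first extend Proposition \ref{prop:four} to higher dimensions.

\begin{lemma}\label{lem:Nj}
\textit{For every $j\ge2$ and $\varepsilon>0$ there are a closed oriented Riemannian $2j$-manifold $N_j$ with $R>1$ and a class $x_j\in H^2(N_j;\Z)$ with $\|x_j\|<\varepsilon$ and $\langle x_j^j,[N_j]\rangle=1$.}
\end{lemma}
\begin{proof}
Let $j\ge3$. By Proposition \ref{prop:four} and scaling, for every $\varepsilon'>0$ there is a four manifold $N$ with $R>2$ and a line bundle $L$ with $\langle c_1(L)^2,[N]\rangle=1$ whose Chern form satisfies $|\omega|<\varepsilon'$. Let $N_j=\mathbb P(L\oplus\CC^{j-2})$, and let $x_j$ be the hyperplane class. The relation $x_j^{j-1}+c_1(L)x_j^{j-2}=0$ gives $x_j^j=c_1(L)^2x_j^{j-2}$, which evaluates to $1$.

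Scale the Fubini-Study metric on the fiber $\CP^{j-2}$ so that the Chern form of its hyperplane bundle has comass less than $\varepsilon/2$. Give $N_j$ the connection metric. The Chern form of the hyperplane bundle of $N_j$ is the sum of the fiberwise form and a function, bounded by one, times the pullback of $\omega$. Thus $\|x_j\|\le\varepsilon/2+\varepsilon'$. By O'Neill's formulas $R\ge2-C(j,\varepsilon)\varepsilon'^2$. Now choose $\varepsilon'$ small.
\end{proof}

\begin{proposition}\label{prop:reduction}
\textit{Let $X=Z\times\CP^\infty$ for a connected CW complex $Z$, and define $\cc$ by the generator of $H^2(\CP^\infty;\Z)$. Let $M$ be a closed oriented manifold of positive scalar curvature, let $f:M\to Z$ be continuous, and let $Y\subset M$ be dual to $x\in H^2(M;\Z)$. Then
$$
\cc\bigl([M,f,x]\bigr)=\cc\bigl([Y,f|_Y]\times[\CP^1\subset\CP^\infty]\bigr).
$$}
\end{proposition}
\begin{proof}
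Fix $\varepsilon>0$. In $\Omega_*^{SO}(\CP^\infty)$ let $\beta_0$ be the class of a point, $\beta_1=[\CP^1]$, and $\beta_j=[N_j,x_j]$ for $j\ge2$. These classes map to a basis of $H_*(\CP^\infty;\Z)$. Hence they form a basis of $\Omega^{SO}_*(\CP^\infty)$ over $\Omega_*^{SO}$, and by the K\"unneth theorem \cite{CF} we can write
$$
[M,f,x]=\sum_jm_j\times\beta_j,\qquad m_j\in\Omega^{SO}_{n-2j}(Z),\quad n=\dim M.
$$
Let $Y_j\subset N_j$ be dual to $x_j$. Forgetting the degree two class, and passing to its dual, we get
$$
[M,f]=m_0+\sum_{j\ge2}m_j[N_j],\qquad[Y,f|_Y]=m_1+\sum_{j\ge2}m_j[Y_j].
$$
Therefore
$$
[M,f,x]-[Y,f|_Y]\times\beta_1=[M,f]\times\beta_0+\sum_{j\ge2}m_j\times\bigl(\beta_j-[N_j]\beta_0-[Y_j]\beta_1\bigr).
$$
The first term on the right is negligible because $M$ has positive scalar curvature. The terms containing $[N_j]$ or $[Y_j]$ are negligible by \eqref{eq:coeff}. Finally $\cc(m_j\times\beta_j)<\varepsilon$, as one sees by scaling up a representative of $m_j$. The left hand side does not depend on $\varepsilon$, so it is negligible by \eqref{eq:ultra}.
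\end{proof}

For several classes we use $BT^b=(\CP^\infty)^b$.

\begin{proposition}\label{prop:homology}
\textit{Let $X=\T^k\times BT^b$, and define $\cc$ by a basis of $H^2(X;\Z)$. If the image of $z\in\Omega_n^{SO}(X)$ in $H_n(X;\Z)$ lies in $H_*(\T^k)\otimes H_{\ge4}(BT^b)$, then $z$ is negligible.}
\end{proposition}
\begin{proof}
We regard $X$ as an abelian topological group. A vector $\lambda\in\Z^b$ defines a homomorphism $\CP^\infty\to BT^b$. Let $\gamma_j(\lambda)$ be the image of the generator of $H_{2j}(\CP^\infty)$. The Pontryagin products $t\,\gamma_{j_1}(e_1)\cdots\gamma_{j_b}(e_b)$, with $t$ running through a basis of $H_*(\T^k)$, form a basis of $H_*(X)$. In particular every homology class is represented by a manifold. Since
$$
\gamma_1(e_i)\gamma_1(e_l)=\gamma_2(e_i+e_l)-\gamma_2(e_i)-\gamma_2(e_l),
$$
the image of $z$ is a finite sum of products $[V]\,\gamma_j(\lambda)$ with $j\ge2$.

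Such a product is represented by $V\times N_j$, where $N_j$ is mapped to $BT^b$ by $\lambda x_j$. The pullback of $y\in H^2(X;\Z)$ is $y|_V+\langle y,\gamma_1(\lambda)\rangle x_j$. Scaling up $V$ gives $\cc(V\times N_j)\le C\varepsilon$, with $C$ independent of $\varepsilon$. So there is a class $z'$ with $\cc(z')\le C\varepsilon$ which has the same image in homology as $z$.

Because $H_*(X)$ is torsion free, $\Omega^{SO}_*(X)$ is a free $\Omega^{SO}_*$-module on lifts of a basis of $H_*(X)$ \cite{CF}. Hence $z-z'\in\Omega^{SO}_{>0}\cdot\Omega^{SO}_*(X)$. By \eqref{eq:coeff} we get $\cc(z)\le C\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Twisted spin bordism}\label{sec:spinc}
Let $X=\T^k\times BT^b$, and define $\cc$ by a basis of $H^2(X;\Z)$. We take $B=BSpin\times X$, where the line bundle $L$ is of one of two types:
\begin{itemize}
\item[(I)] $L$ is pulled back from $\T^k$;
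\item[(II)] $L$ is the universal bundle of the first factor $\CP^\infty$.
\end{itemize}
Let $\mathsf T=\Sigma^{-2}\operatorname{Th}(L)$ be the Thom spectrum. Then $\Omega_n(B)=MSpin_n(\mathsf T)$, and the Atiyah-Bott-Shapiro orientation gives a homomorphism $\Omega_n(B)\to ko_n(\mathsf T)$. We use two theorems of Stolz.

\begin{theorem}(\cite{Stolz92,Stolz94})\label{thm:Stolz}
\textit{\begin{itemize}
\item[(1)] Every class in the kernel of $\alpha:\Omega_*^{Spin}\to ko_*$ contains a manifold of positive scalar curvature, possibly empty.
\item[(2)] For any space $S$, every class in the kernel of $\Omega^{Spin}_n(S)\to ko_n(S)$ has an odd multiple represented by the total space of an $\HP^2$-bundle with structure group $PSp(3)$, with a map to $S$ that factors through the base.
\end{itemize}}
\end{theorem}

\begin{lemma}\label{lem:ko}
\textit{Let $\mathsf E$ be a bounded below spectrum of finite type with torsion free integral homology. Then $ko_*(\CP^\infty\wedge\mathsf E)$ has no $2$-torsion.}
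\end{lemma}
\begin{proof}
We use the Adams spectral sequence, whose $E_2$-term for $ko$-homology is $\operatorname{Ext}$ over the algebra $A(1)=\langle Sq^1,Sq^2\rangle$. Let $E(1)\subset A(1)$ be the exterior algebra on $Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$. If $y$ generates $H^2(\CP^\infty;\Z_2)$, then $Sq^2y^m=my^{m+1}$. Hence
$$
\widetilde H^*(\CP^\infty;\Z_2)\cong\bigoplus_{j\ge0}\Sigma^{4j+2}A(1)\otimes_{E(1)}\Z_2.
$$
On $H^*(\mathsf E;\Z_2)$ the operation $Sq^1$ vanishes, and therefore so does $Q_1$. By change of rings,
$$
E_2\cong\bigoplus_{j\ge0}\Sigma^{4j+2}H_*(\mathsf E;\Z_2)\otimes\Z_2[h_0,v_1],
$$
with $v_1$ in stem two. So $E_2$ is a sum of infinite $h_0$-towers. If $P(t)$ is the Poincar\'e series of $\mathsf E$, the towers are counted by $t^2P(t)/((1-t^4)(1-t^2))$. This is also the Poincar\'e series of $ko_*(\CP^\infty\wedge\mathsf E)\otimes\Q$. A non-zero differential would decrease the number of towers, so $E_\infty=E_2$. Multiplication by $h_0$ is injective on $E_\infty$, and the lemma follows.
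\end{proof}

\begin{proposition}\label{prop:spinc}
\textit{Let $(M,\varphi)$ be a closed $B$-manifold of positive scalar curvature such that $\langle\varphi^*u\cdot\Ah(M),[M]\rangle=0$ for all $u\in H^*(X;\Q)$. Then $z=[M]\in\Omega_n(B)$ is negligible.}
\end{proposition}
\begin{proof}
The Pontryagin character identifies $ko_n(\mathsf T)\otimes\Q$ with $\bigoplus_{j\ge0}H_{n-4j}(X;\Q)$, and it sends $z$ to $\varphi_*\bigl(\Ah(M)\varphi^*\Ah(L)\cap[M]\bigr)$. By hypothesis this class vanishes. Thus the image of $z$ in $ko_n(\mathsf T)$ is torsion.

\emph{Step 1: inverting two.} The groups $H_*(X)$ and $\Omega_*^{Spin}[\frac12]$ are torsion free, so the Atiyah-Hirzebruch spectral sequence collapses after inverting two. Hence $\Omega_*(B)[\frac12]$ is a free $\Omega_*^{Spin}[\frac12]$-module on $B$-manifolds $V_l$ which represent a basis of $H_*(X;\Z[\frac12])$. Their images form a basis of $ko_*(\mathsf T)\otimes\Q$ over $ko_*\otimes\Q$. Write
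$$
2^mz=\sum_l[P_l\times V_l]
$$
with closed spin manifolds $P_l$. Then every $\alpha(P_l)$ is torsion, and after increasing $m$ by one we may assume that $\alpha(P_l)=0$. By Theorem \ref{thm:Stolz}(1) and Lemma \ref{lem:bundles}, $2^mz$ is negligible.

\emph{Step 2: separating the torus.} In case (I) there is a splitting $\mathsf T=\mathsf T_0\vee\mathsf T_1$, where $\mathsf T_0$ is the Thom spectrum over $\T^k$ and $\mathsf T_1=\mathsf T_0\wedge BT^b$. Write $z=z_0+z_1$ accordingly. The class $z_0$ is represented by $M$, with the second component of $\varphi$ replaced by a constant map. In case (II) put $\mathsf T_1=\mathsf T$, $z_1=z$ and $z_0=0$.

The Thom space of the universal line bundle is $\CP^\infty$, and $BT^b$ is stably $\bigvee_{0\le i<b}\CP^\infty\wedge BT^i_+$. So in both cases $\mathsf T_1$ is a wedge of spectra to which Lemma \ref{lem:ko} applies. The image of $z_1$ in $ko_n(\mathsf T_1)$ is torsion, hence of odd order. Apply Theorem \ref{thm:Stolz}(2) to the Thom space of $L$, and make the map from the base of the resulting bundle transverse to the zero section. This shows that an odd multiple of $z_1$ is represented by an $\HP^2$-bundle as in Lemma \ref{lem:bundles}. That multiple is therefore negligible. In view of Step 1, it remains to prove that $z_0$ is negligible in case (I).

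\emph{Step 3: odd coverings.} We work in the finitely generated group $\Omega=MSpin_n(\mathsf T_0)$. Let $t:\T^k\to\T^k$ be multiplication by three. Since $t^*$ is multiplication by nine on $H^2(\T^k)$, we may fix a spin structure on the virtual bundle $t^*L-L$.

For a representative $(V,\psi)$ of a class in $\Omega$, let $p:\widetilde V\to V$ be the pullback of the covering $t$, and let $\widetilde\psi:\widetilde V\to\T^k$ be the induced map, so that $t\widetilde\psi=\psi p$. The lifted spin structure on $T\widetilde V\oplus\widetilde\psi^*t^*L$ determines one on $T\widetilde V\oplus\widetilde\psi^*L$. This defines an endomorphism $\Psi$ of $\Omega$. As $\widetilde\psi^*y=\frac19p^*\psi^*y$ for $y\in H^2(\T^k;\R)$, lifting metrics gives
\begin{equation}\label{eq:Psi}
\cc(\Psi z')\le\tfrac19\cc(z')\qquad\text{for all }z'\in\Omega.
\end{equation}
In particular $\Psi$ preserves the subgroup $\mathcal N$ of negligible classes.

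The map $\Psi$ is the transfer of $t$ followed by a Thom isomorphism. On the term $H_j(\T^k;\Omega_*^{Spin})$ of the Atiyah-Hirzebruch spectral sequence it acts by the homology transfer, which is multiplication by $3^{k-j}$. Hence $\Psi$ is an automorphism of $\Omega\otimes\Z_{(2)}$. It induces a surjective endomorphism of the finitely generated module $(\Omega/\mathcal N)\otimes\Z_{(2)}$, which is then bijective. Consequently $\Psi$ permutes the finite set of elements of $\Omega/\mathcal N$ whose order is a power of two.

By Step 1, applied with $b=0$, the class of $z_0$ belongs to this set. So $\Psi^rz_0-z_0\in\mathcal N$ for some $r\ge1$, and \eqref{eq:Psi} gives
$$
\cc(z_0)=\cc(\Psi^rz_0)\le9^{-r}\cc(z_0).
$$
Since $M$ has positive scalar curvature, $\cc(z_0)$ is finite. It follows that $\cc(z_0)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\subsection{Proof of Theorem \ref{thm:general}}
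\begin{proof}[Proof of (2)]
Put $\pi=\pi_1(M)$ and $B=BSO\times B\pi\times\CP^\infty$. Then $\pi_2(B)=\Z_2\oplus\Z$, and the hypothesis says that the natural map $M\to B$ is $2$-connected. Propositions \ref{prop:bordism} and \ref{prop:reduction} give
$$
\cc(M,x)=\cc\bigl([Y]\times[\CP^1]\bigr),
$$
which depends only on $[Y]\in\Omega^{SO}_{n-2}(B\pi)$. Give $\CP^1$ the round metric of radius $r<\sqrt2$ and scale up a metric on $Y$. The product has $R>1$, and its degree two class has comass $1/(4\pi r^2)$. Hence $\cc(M,x)\le\frac1{8\pi}$. If $[Y]$ has a representative of positive scalar curvature, then $\cc(M,x)=0$ by Lemma \ref{lem:bundles}.
\end{proof}

\begin{proof}[Proof of (1)]
Let $f:M\to Z$ be the given map, and put
$$
B=BSO\times Z\times\CP^\infty,\qquad B'=BSO\times Z\times\CP^1.
$$
The manifold $Y\times\CP^1$ is a $B'$-manifold whose map to $Z\times\CP^1$ has non-zero degree. By surgery below the middle dimension \cite{Kreck}, it is $B'$-bordant to a manifold $M'$ for which $M'\to B'$ is $2$-connected. The degree is unchanged, so Lemma \ref{lem:enlargeable} gives $\cc(M')\ge\frac1{8\pi}$.

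The inclusion $B'\to B$ is $2$-connected, so $M'\to B$ is $2$-connected as well. Working in $\Omega_n(B)$ and using Propositions \ref{prop:reduction} and \ref{prop:bordism}, we conclude that
\[
\cc(M,x)\ge\cc\bigl([M,f,x]\bigr)=\cc\bigl([Y,f|_Y]\times[\CP^1]\bigr)=\cc(M')\ge\frac1{8\pi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Since $H_1(M;\Z)$ is free, $H^2(M;G)=\operatorname{Hom}(H_2(M;\Z),G)$ for every abelian group $G$. In particular $H^2(M;\Z)$ is free.

\emph{Step 1: the two conditions are sufficient.} Let $R_g\ge1$. By Lemma \ref{lem:lattice} there is a basis $x_i$ of $H^2(M;\Z)$ with $\|x_i\|_g\le C/\stsys_2(M,g)$, where $C$ depends only on $b_2(M)$.

Assume (H). The classes $\alpha_l$ define a map $M\to\T^{n-2}$, and by linearity it has non-zero degree on the dual of some $x_i$. Theorem \ref{thm:general}(1) gives $\|x_i\|_g\ge\frac1{8\pi}$, so $\stsys_2(M,g)\le8\pi C$.

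Assume (D). A product of two degree one classes has degree two, and symmetric powers are spanned by pure powers. Hence, for a suitable $\alpha$ as in Theorem \ref{thm:CHZ}, the polynomial
$$
P(c)=\langle\alpha\,e^{c/2}\Ah(M),[M]\rangle
$$
on $H^2(M;\R)$ is not identically zero. Its degree is at most $\lfloor n/2\rfloor$. Write $w_2(M)\equiv\sum e_ix_i$ with $e_i\in\{0,1\}$. Then $P(c)\ne0$ for some $c=\sum(e_i+2t_i)x_i$ with integers $0\le t_i\le\lfloor n/2\rfloor$. Theorem \ref{thm:CHZ} gives $1\le2\pi n\|c\|_g$, and so
$$
\stsys_2(M,g)\le2\pi n(n+1)\,b_2(M)\,C.
$$

\emph{Step 2: the reference map.} From now on assume that neither (D) nor (H) holds. Let $\Sigma\subset H_2(M;\Z)$ be the image of $\pi_2(M)$, and let $b$ be its rank. By Hopf's theorem $H_2(M;\Z)/\Sigma\cong H_2(\T^k;\Z)$ is free. Hence $\Sigma$ is a direct summand and contains the torsion subgroup. Choose $x_1,\dots,x_b\in H^2(M;\Z)$ which restrict to a basis of $\operatorname{Hom}(\Sigma,\Z)$. Together with the classifying map of the universal covering, they define
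$$
\varphi:M\longrightarrow X=\T^k\times BT^b.
$$
This map is $2$-connected, and it induces isomorphisms on $H^1$ and $H^2$ with integer coefficients. By Lemma \ref{lem:lattice} and Proposition \ref{prop:bordism}, it suffices to extend $\varphi$ to a $2$-connected $B$-structure for which $[M]$ is negligible.

\emph{Step 3: $M$ is not spin$^c$.} In this case $w_2:H_2(M;\Z)\to\Z_2$ has no integral lift, so it is non-zero on a torsion class. That class is spherical, and all $x_i$ vanish on it. Therefore $M\to BSO\times X$ is $2$-connected. Since (H) fails, the components of $\varphi_*[M]$ in $H_n(\T^k)$ and in $H_{n-2}(\T^k)\otimes H_2(BT^b)$ vanish. By Proposition \ref{prop:homology}, $[M]$ is negligible.

\emph{Step 4: $M$ is spin$^c$.} If $w_2$ vanishes on $\Sigma$, it is the reduction of an integral class pulled back from $\T^k$. Otherwise $w_2|_\Sigma$ lifts to a primitive element of $\operatorname{Hom}(\Sigma,\Z)$, and we may choose the $x_i$ so that $x_1$ reduces to $w_2$. In either case there is a line bundle $L$ of type (I) or (II) such that $TM\oplus\varphi^*L$ is spin. The resulting map $M\to BSpin\times X$ is $2$-connected. The ring $\varphi^*H^*(X;\Q)$ is the subring appearing in (D). Since (D) fails, Proposition \ref{prop:spinc} shows that $[M]$ is negligible.
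\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{subsec:cor}
Let $W^5=SU(3)/SO(3)$ be the Wu manifold. It is simply connected, $H_2(W^5;\Z)=\Z_2$, and $w_2\ne0$. Let $W_0$ be the complement of an open ball in $W^5$. It is $\Z[\frac12]$-acyclic and has a three dimensional spine. For $n\ge6$ put $W^n=\partial(W_0\times D^{n-4})$. By Lefschetz duality $W^n$ is a $\Z[\frac12]$-homology sphere. By general position the inclusion $W^n\to W_0\times D^{n-4}$ is $3$-connected. Hence $W^n$ is simply connected and $w_2$ is non-zero on $H_2(W^n;\Z)=\Z_2$.

\begin{proof}[Proof of Corollary \ref{cor}]
Both manifolds admit positive scalar curvature by \cite{GL}. The product $\CP^m\times\T^k$ satisfies (D), with $u$ a generator of the top cohomology. The connected sum is not spin$^c$, so by Theorem \ref{main} it has bounded stable $2$-systole exactly when (H) holds. Condition (H) requires $k\ge n-2$, that is, $m=1$, and it clearly holds in that case.
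\end{proof}

\appendix
\section{Surgery with comass bounds}\label{app}
This appendix repeats the construction of Gromov-Lawson \cite{GL} while keeping track of closed $2$-forms. The behavior of K-area under surgery was studied by Fukumoto \cite{Fukumoto} and Listing \cite{Listing}. We need a version without any loss in the constants, because the number of surgeries in Proposition \ref{prop:bordism} is not controlled.

\begin{lemma}\label{lem:neck}
\textit{Let $(V,g)$ be closed with $R_g>1$, and let $S\subset V$ be a closed submanifold of codimension $q\ge3$ with an orthonormal normal framing. For all sufficiently small $r_0$, the manifold $V\setminus S$ has a metric with $R>1$ and an end isometric to $[0,\infty)\times S\times\Sp^{q-1}(r_0)$. Moreover, there is a smooth $(1+Cr_0)$-Lipschitz map $\Pi:V\setminus S\to V$ which only moves points along normal geodesics and is the projection to $S$ on this end. Here $C$ is independent of $r_0$. Outside a prescribed neighborhood of $S$ the metric is $g$ and $\Pi$ is the identity.}

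\textit{The same holds at an isolated orbifold point with group $\Gamma$, with $S\times\Sp^{q-1}(r_0)$ replaced by $\Sp^{q-1}(r_0)/\Gamma$. In this case $\Pi$ lifts to a $\Gamma$-equivariant map into the orbifold chart.}
\end{lemma}
\begin{proof}
\emph{Step 1: stretching the radial direction.} Near $S$ write $g=dr^2+g_r$, where $r$ is the distance to $S$. The scalar and mean curvatures of the level sets are
$$
R_{g_r}=(q-1)(q-2)r^{-2}+O(r^{-1}),\qquad H_r=(q-1)r^{-1}+O(1).
$$
Since $q\ge3$, we can fix $r_1$ such that $H_r>0$ and $R_{g_r}-H_r/(2r)\ge2$ for $r\le r_1$. For a function $s(r)\in[0,1)$, the Gauss and Riccati equations show that $\tilde g=(1-s)^{-1}dr^2+g_r$ has scalar curvature
\begin{equation}\label{eq:stretch}
R_{\tilde g}=(1-s)R_g+sR_{g_r}+s'H_r.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, zero for $t\le0$, positive for $t>0$, and one for $t\ge1$. Let $h$ solve
$$
h''=\chi\,\frac{1-h'^2}{4h},\qquad h=1\text{ on }(-\infty,0].
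$$
For $t>0$ we have $0<h'<1$, and $h\to\infty$ as $t\to\infty$. Write $1-h'^2=\sigma(h)$. Then $\sigma'(h)\ge-\sigma(h)/(2h)$, and $\sigma(h)$ is a constant multiple of $h^{-1/2}$ for large $h$.

Fix a cutoff function $\chi_1$ equal to one for $r\le r_1/2$ and to zero near $r_1$. For $r>r_0$ put $s(r)=\chi_1(r)\sigma(r/r_0)$. By \eqref{eq:stretch},
$$
R_{\tilde g}\ge(1-s)R_g+2s-Cr_0^{1/2}>1
$$
if $r_0$ is small. Near $r=r_0$ the substitution $r(t)=r_0h(t/r_0)$ gives $\tilde g=dt^2+g_{r(t)}$. So $\tilde g$ extends smoothly by a product cylinder over the level set $\{r=r_0\}$. The natural map from the resulting manifold to $V$ is $1$-Lipschitz.

\emph{Step 2: straightening the end.} The framing identifies the level set with $S\times\Sp^{q-1}$. Let $\hat g=g|_S+r_0^2g_{\Sp^{q-1}}$. In Fermi coordinates one sees that $r_0^{-2}g_{r_0}$ and $r_0^{-2}\hat g$ differ by $O(r_0)$ in the $C^2$ norm of the latter. For small $r_0$, every metric on the segment from $g_{r_0}$ to $\hat g$ therefore has $R>2$ and is at least $(1-Cr_0)g_{r_0}$. Running through this segment slowly along the cylinder preserves $R>1$.

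Further along the cylinder we keep the cross section $\hat g$ and put $\Pi(t,p,\nu)=\exp_p(\lambda(t)\nu)$, where $\lambda$ decreases slowly from $r_0$ to $0$. This map is $(1+Cr_0)$-Lipschitz. At an orbifold point we carry out both steps in the chart, where they are $\Gamma$-equivariant.
\end{proof}

\begin{lemma}\label{lem:surgery}
\textit{Let $U$ be the trace of a surgery of codimension $q\ge3$ from a closed manifold $V$ to $V'$, and let $y_i\in H^2(U;\R)$ be finitely many classes. If $V$ has a metric with $R>1$ and $\|y_i|_V\|<\varepsilon$ for all $i$, then $V'$ has a metric with $R>1$ and $\|y_i|_{V'}\|<\varepsilon$ for all $i$.}
\end{lemma}
\begin{proof}
Choose closed forms $\omega_i$ on $V$ which represent $y_i|_V$ and satisfy $|\omega_i|_g<\varepsilon$. Extend them to closed forms on $U$ which represent $y_i$ and are pulled back from $V$ on a collar. Let $S\subset V$ be the surgery sphere. Let $D\subset U$ be the core disc of the handle, continued vertically so that $\partial D=S$.

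Choose a metric $g_D$ on $D$ which equals $g|_S+dt^2$ near the boundary. There the restrictions of the $\omega_i$ have comass less than $\varepsilon$. After multiplying $g_D$ by a function which is one near $\partial D$ and large away from it, the same bound holds on all of $D$.

Now apply Lemma \ref{lem:neck} with the framing of the surgery, truncate the end, and attach $(D,g_D)\times\Sp^{q-1}(r_0)$. For small $r_0$ this gives a metric on $V'$ with $R>1$. The map $\Pi$ and the projection to $D$ together define a map $V'\to V\cup D\subset U$ homotopic to the inclusion. The pullbacks of the $\omega_i$ are smooth, since near the seam they come from $S$ on both sides. They represent $y_i|_{V'}$, and their comass is less than $\varepsilon$ once $r_0$ is small enough.
\end{proof}

\end{document}
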